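\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setenumerate{label=\normalfont{(\alph*)}, itemsep=3pt, topsep=5pt}
\usepackage{hyperref}
\usepackage{cleveref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sref}{\mathcal{S}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Eplus}[2]{\mathcal{E}^+(#1,#2)}
\newcommand{\Eminus}[2]{\mathcal{E}^-(#1,#2)}
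\newcommand{\brick}{\mathsf{b}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Co}{Co}

\title[Bruhat cones and the Gorenstein locus]{Bruhat cones, Cartier divisors and the Gorenstein locus of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine where a Weil divisor on a Schubert variety of any finite type is Cartier, in terms of the rays of Bruhat interval cones.
  In type~$A$, we deduce that every non-Cartier locus is a union of irreducible components of the singular locus.
  This proves the conjecture of Woo and Yong on the non-Gorenstein locus and also determines the non-factorial locus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper shows that the cover labels of a Bruhat interval $[x,w]$ control the divisors on the Schubert variety~$X_w$ near the point~$x$.
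It uses this to locate the points at which~$X_w$ is Gorenstein and those at which it is factorial.

\medskip

The cones spanned by the labels of the atoms and of the coatoms of a Bruhat interval go back to Dyer~\cite{Dyer94}.
Jahn and Stump~\cite{JS} analyzed how these cones change when the interval is multiplied by a simple reflection.
They used this to attach brick polyhedra to all subword complexes of finite type, extending the brick polytopes of Pilaud and Stump~\cite{PS15}.
Subword complexes originate in the work of Knutson and Miller on Schubert varieties~\cite{KM04}, and we carry their discrete geometry back to that setting.

\medskip

In type~$A$, the components of the singular locus of~$X_w$ were found by Billey and Warrington~\cite{BW}, Cortez~\cite{Cortez}, Kassel, Lascoux and Reutenauer~\cite{KLR}, and Manivel~\cite{Manivel}.
Woo and Yong characterized the Schubert varieties that are Gorenstein everywhere.
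They conjectured that \emph{the non-Gorenstein locus of~$X_w$ is the union of those components of the singular locus along which~$X_w$ is generically not Gorenstein}, see~\cite{WY06} and~\cite[Section~6]{WY08}.
Perrin~\cite{Perrin} proved the corresponding statement for minuscule Schubert varieties, and thus for Grassmannians.
We are not aware of an earlier proof for the complete flag variety.
The Schubert varieties that are factorial everywhere were characterized by Bousquet-M\'elou and Butler~\cite{BMB} in type~$A$ and by Li, Rietsch and Yang~\cite{LRY} in general type.

\medskip

These global results rest on the fact that every line bundle on~$X_w$ comes from the flag variety, which turns them into questions about linear dependences among the labels of the coatoms.
Near a given point there are in general more line bundles.
We show that they are accounted for by the ways to redraw the Hasse diagram of $[x,w]$ with every cover parallel to its label.

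\medskip

Several ingredients have precedents.
Redrawings are degree one classes in the sense of Goresky, Kottwitz and MacPherson~\cite{GKM}, with conditions imposed only along covers.
The propagation of data through intervals of length two, and its relation to the linear coefficient of Kazhdan--Lusztig polynomials, appear in the work of Dyer~\cite{Dyer97}, Patimo~\cite{Patimo}, and Barkley, Gaetz and Lam~\cite{BGL}.
The rank formula in \Cref{cor:classgroup} is a geometric form of that relation.
The cuts in \Cref{sec:cuts} are a local version of the bars in~\cite{WY06,BMB}.

\medskip

\Cref{sec:background} fixes notation and lists the results we use.
\Cref{sec:interplay} treats all finite Weyl groups, with the following outcome.
\begin{itemize}
  \item \Cref{thm:cartier} identifies the divisors that are Cartier at~$x$ in terms of redrawings of $[x,w]$.
  \item \Cref{cor:concurrent} describes the Gorenstein locus by the concurrency of translated rays of Bruhat cones.
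  \item \Cref{cor:classgroup} shows that in simply-laced types, the local class group is free of rank the coefficient of~$q$ in $P_{x,w}(q)$.
  \item \Cref{prop:brick} obtains all redrawings as weighted brick vectors.
\end{itemize}
\Cref{sec:typeA} contains the main results, which concern the symmetric group.
\begin{itemize}
  \item \Cref{thm:purity} shows that the non-Cartier locus of every Weil divisor is a union of components of the singular locus.
  \item \Cref{cor:wooyong} proves the conjecture of Woo and Yong, and its analogue for factoriality.
  \item \Cref{prop:typeD} shows that the conjecture does not extend to type~$D_5$.
\end{itemize}

\section{Background on Bruhat intervals and Schubert varieties}
\label{sec:background}

We follow~\cite{BB,JS} for Coxeter groups and~\cite{BK} for Schubert varieties.
Let~$G$ be a simply connected semisimple complex group with maximal torus and Borel subgroup $T \subseteq B$.
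Let $(W,\sref)$ be its Weyl group and~$\Phi^+$ the set of roots of~$B$.
The simple root and the fundamental weight for $s \in \sref$ are denoted~$\alpha_s$ and~$\omega_s$, and~$\Lambda$ is the weight lattice.

\subsection{Bruhat order and Bruhat cones}

A cover $y \prec z$ in Bruhat order has the \Dfn{label} $\beta \in \Phi^+$ given by $z = s_\beta y$.
For $x \leq w$, let $\Eplus{x}{w}$ and $\Eminus{x}{w}$ be the sets of labels of the covers in $[x,w]$ that start at~$x$ and that end at~$w$, respectively.
These are the rays of the \Dfn{upper} and of the \Dfn{lower Bruhat cone}~\cite{Dyer94}.
We write $\Co(x,w)$ for the set of all~$v$ with $x \leq v \prec w$.

Given $s \in \sref$, we call~$y$ \Dfn{$s$-minimal} if $y \prec ys$ and \Dfn{$s$-maximal} otherwise.
A cover $y \prec ys$ is an \Dfn{$s$-cover}, and its label is $y(\alpha_s)$.

\begin{lemma}[{\cite[Proposition~2.2.7, Theorem~2.5.5, Lemma~2.7.3]{BB}}]
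\label{lem:bruhat}
  Let $s \in \sref$.
  \begin{enumerate}
    \item\label{it:lifting} The maps $y \mapsto \min\{y,ys\}$ and $y \mapsto \max\{y,ys\}$ preserve the Bruhat order.
    \item\label{it:chain} Two comparable $s$-minimal elements are joined by a chain of covers through $s$-minimal elements.
    \item\label{it:diamond} Every interval of length two has exactly two atoms.
  \end{enumerate}
\end{lemma}

The $R$-polynomial $R_{x,w}(q)$ is monic of degree $\ell = \ell(w)-\ell(x)$.
Let $-d(x,w)$ be its coefficient of $q^{\ell-1}$.
For $ws \prec w$, the recursion for $R$-polynomials~\cite[Theorem~5.1.1]{BB} reads
\begin{equation}
\label{eq:drecursion}
  d(x,w) =
  \begin{cases}
    d(xs,ws)    & \text{if } xs \prec x, \\
    d(x,ws)     & \text{if } x \prec xs \leq ws, \\
    d(x,ws) + 1 & \text{if } x \prec xs \not\leq ws,
  \end{cases}
\end{equation}
with $d(e,e) = 0$.
In particular, $d(x,w) \leq \ell$.
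Comparing coefficients of $q^{\ell-1}$ in the relation defining the Kazhdan--Lusztig polynomials gives the well-known formula
\begin{equation}
\label{eq:qcoefficient}
  [q]P_{x,w} = |\Co(x,w)| - d(x,w).
\end{equation}

\subsection{Schubert varieties and their divisors}
\label{sec:divisors}

We identify $y \in W$ with the $T$-fixed point $yB \in G/B$.
The \Dfn{Schubert variety}~$X_w$ is the closure of the cell $BwB/B$, which is an affine space.
The smallest $B$-stable open subset of~$X_w$ containing a given $x \leq w$ is
\[
  U_{x,w} = \bigcup_{y \in [x,w]} ByB/B.
\]

\begin{theorem}[{\cite{Ramanathan}, \cite[Chapter~3]{BK}}]
\label{thm:ramanathan}
  The variety~$X_w$ is normal and Cohen--Macaulay.
  Its dualizing sheaf is the tensor product of a line bundle and $\OO(-\partial X_w)$, where $\partial X_w = \sum_{v \prec w} X_v$.
  Thus~$X_w$ is Gorenstein at a point if and only if $\partial X_w$ is Cartier at that point.
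\end{theorem}

The complement of the open cell in~$X_w$ is the union of the~$X_v$ with $v \prec w$.
Every Weil divisor is therefore linearly equivalent to one of the form
\[
  D_c = \sum_{v \prec w} c_v X_v, \qquad c_v \in \ZZ.
\]
It follows that the set of points at which a Weil divisor is Cartier is open and $B$-stable, so it suffices to consider the points $x \in W$.
The \Dfn{local class group} $\Cl(X_w,x)$ is the divisor class group of the local ring at~$x$.
It is the quotient of $\ZZ^{\Co(x,w)}$ by the vectors~$c$ for which~$D_c$ is Cartier at~$x$, and it vanishes if and only if~$X_w$ is factorial at~$x$.

\medskip

A cover $y \prec z$ with label~$\beta$ gives a $T$-stable curve $C_{y,z} \cong \PP^1$ through~$y$ and~$z$ inside $BzB/B \cup \{y\}$.
Its tangent weights are~$\beta$ at~$z$ and~$-\beta$ at~$y$.
If a $T$-equivariant line bundle~$L$ has fibers of weights $\lambda(y)$ and $\lambda(z)$ at these points, then
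\begin{equation}
\label{eq:degree}
  \lambda(z) - \lambda(y) = \deg\big(L|_{C_{y,z}}\big)\, \beta.
\end{equation}

\section{The interplay between Bruhat cones and Cartier divisors}
\label{sec:interplay}

A \Dfn{redrawing} of a Bruhat interval $[x,w]$ is a map $\lambda : [x,w] \to \Lambda$ such that
\[
  \lambda(z) - \lambda(y) \in \ZZ\beta \quad \text{for every cover } y \prec z = s_\beta y \text{ in } [x,w].
\]
The coefficient of~$\beta$ is the \Dfn{length} of the cover in~$\lambda$, and it may be zero or negative.
The lengths of the covers $v \prec w$ form the \Dfn{top vector} of~$\lambda$ in $\ZZ^{\Co(x,w)}$.
Redrawings form a group under addition, and $y \mapsto y(\mu)$ is a redrawing for every $\mu \in \Lambda$.
This section is devoted to the following theorem and its two corollaries.

\begin{theorem}
\label{thm:cartier}
  Let $x \leq w$.
  The divisor~$D_c$ on~$X_w$ is Cartier at~$x$ if and only if $(c_v)_{v \in \Co(x,w)}$ is the top vector of a redrawing of $[x,w]$.
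  This redrawing is unique up to translation.
\end{theorem}

The theorem produces the Gorenstein locus from the top down.
The variety~$X_w$ is smooth at~$w$ and at every $s_\beta w \prec w$, and we start from $\lambda(w) = 0$ and $\lambda(s_\beta w) = -\beta$.

\begin{corollary}
\label{cor:concurrent}
  Let $x < w$ with $\ell(w) - \ell(x) \geq 2$.
  Then~$X_w$ is Gorenstein at~$x$ if and only if it is Gorenstein at all atoms of $[x,w]$ and
  \[
    \bigcap_{\beta \in \Eplus{x}{w}} \big( \lambda(s_\beta x) + \ZZ\beta \big) \neq \emptyset.
  \]
  In this case the intersection is a single point, which defines $\lambda(x)$.
\end{corollary}

\begin{corollary}
\label{cor:classgroup}
  The group $\Cl(X_w,x)$ has rank $[q]P_{x,w}$.
  If~$G$ is simply-laced then this group is free, so that~$X_w$ is factorial at~$x$ if and only if $[q]P_{x,w} = 0$.
\end{corollary}

\begin{example}[Type $B_2$]
  Let~$\alpha_1$ be the long simple root, $x = s_2$ and $w = s_2s_1s_2$.
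  The chain through $s_1s_2$ has labels $\alpha_1$ and $\alpha_2$, and the chain through $s_2s_1$ has labels $\alpha_1+2\alpha_2$ and $\alpha_1+\alpha_2$.
  Hence $(c,c')$ is a top vector if and only if the sets
  \[
    -c\,\alpha_2 + \ZZ\alpha_1 \quad \text{and} \quad -c'(\alpha_1+\alpha_2) + \ZZ(\alpha_1+2\alpha_2)
  \]
  meet, which happens exactly for $c \equiv c' \bmod 2$.
  So~$X_w$ is Gorenstein at~$x$ with $\Cl(X_w,x) \cong \ZZ/2\ZZ$.
\end{example}

\subsection{Properties of redrawings}

We begin by showing that a redrawing is governed by its top vector.

\begin{lemma}
\label{lem:propagation}
  Let~$\lambda$ be a redrawing of $[x,w]$.
  \begin{enumerate}
    \item\label{it:zero} If the top vector vanishes then~$\lambda$ is constant.
    \item\label{it:divisible} If~$G$ is simply-laced and the top vector is divisible by an integer~$m$, then so are all lengths.
  \end{enumerate}
\end{lemma}

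\begin{proof}
  We treat the covers $y \prec y_1$ in $[x,w]$ by downward induction on $\ell(y)$, and may assume $y_1 \neq w$.
  Choose $y_1 \prec z \leq w$ and let~$y_2$ be the other atom of $[y,z]$.
  Let $y \prec y_i$ have label~$\beta_i$ and length~$b_i$, and let $y_i \prec z$ have label~$\gamma_i$ and length~$g_i$.
  Then
  \[
    b_1\beta_1 - b_2\beta_2 = g_2\gamma_2 - g_1\gamma_1.
  \]
  The roots $\beta_1,\beta_2$ are linearly independent, and~\ref{it:zero} follows.

  The element $s_{\gamma_1}s_{\beta_1} = s_{\gamma_2}s_{\beta_2}$ is a non-trivial rotation of a plane containing all four labels.
  If~$G$ is simply-laced, the roots in this plane form a system of type $A_1 \times A_1$ or~$A_2$.
  In both cases $\gamma_1,\gamma_2 \in \ZZ\beta_1 + \ZZ\beta_2$, and~\ref{it:divisible} follows.
\end{proof}

We next multiply intervals by a simple reflection~$s$, as is done for Bruhat cones in~\cite[Section~3.1]{JS}.
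A redrawing is called \Dfn{$s$-invariant} if all $s$-covers in the interval have length zero.
Observe that all $s$-covers have length one in the redrawing $y \mapsto -y(\omega_s)$.

\begin{lemma}
\label{lem:constant}
  Let $x \leq w$ and $s \in \sref$ such that $ws \prec w$ or $x \prec xs$.
  In any redrawing of $[x,w]$, all $s$-covers have the same length.
  If there is an $s$-cover in $[x,w]$, then $ws \prec w$, respectively $x \prec xs$, is one.
\end{lemma}

\begin{proof}
  Let~$M$ be the set of $s$-minimal elements~$y$ with $x \leq y$ and $ys \leq w$, and assume $M \neq \emptyset$.
  By \Cref{lem:bruhat}\ref{it:lifting}, the set~$M$ is convex in the poset of $s$-minimal elements, and it has the maximum~$ws$, respectively the minimum~$x$.
  By \Cref{lem:bruhat}\ref{it:chain}, it suffices to compare the lengths~$a$ of $y \prec ys$ and~$a'$ of $z \prec zs$ for a cover $y \prec z = s_\beta y$ inside~$M$.
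  The cover $ys \prec zs$ also has label~$\beta$, so that $a\,y(\alpha_s) - a'z(\alpha_s) \in \RR\beta$.
  As $z(\alpha_s) - y(\alpha_s) \in \RR\beta$, we get $(a-a')\,y(\alpha_s) \in \RR\beta$.
  The positive roots $y(\alpha_s)$ and~$\beta$ differ because $z \neq ys$, and hence $a = a'$.
\end{proof}

\begin{lemma}
\label{lem:extension}
  Let $u \leq w$ with $u \prec us$ and $ws \prec w$, and let~$J$ be one of the intervals $[u,ws]$ and $[us,w]$.
  Every $s$-invariant redrawing of~$J$ extends uniquely to an $s$-invariant redrawing of $[u,w]$.
\end{lemma}

\begin{proof}
  By \Cref{lem:bruhat}\ref{it:lifting}, the interval $[u,w]$ is a union of cosets $\{y,ys\}$, its $s$-minimal elements lie in $[u,ws]$, and its $s$-maximal elements lie in $[us,w]$.
  So there is a unique extension that is constant on cosets.
  It remains to check a cover $y \prec z$ in $[u,w]$ with $z \neq ys$.

  If~$y$ and~$z$ are both $s$-minimal or both $s$-maximal, then $ys \prec zs$ is a cover with the same label, and one of these two covers lies in~$J$.
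  If~$y$ is $s$-maximal and~$z$ is $s$-minimal, then $us \leq y \prec z \leq ws$ and the cover itself lies in~$J$.
  In the remaining case we would have $ys \leq z$ and thus $z = ys$.
\end{proof}

\begin{proposition}
\label{prop:rank}
  The group of redrawings of $[x,w]$ modulo translations has rank $d(x,w)$.
\end{proposition}

\begin{proof}
  Denote this rank by $d'(x,w)$, so that $d'(e,e) = 0$.
  Let $ws \prec w$ and $u = \min\{x,xs\}$.
  By \Cref{lem:extension}, the groups of $s$-invariant redrawings of $[x,w]$ and of $[u,ws]$ are isomorphic.
  By \Cref{lem:constant}, each has corank one among all redrawings if the interval contains an $s$-cover, and corank zero otherwise.
  The first interval contains an $s$-cover if and only if $x \leq ws$, and the second does if and only if $us \leq ws$.
  These conditions coincide if $xs \prec x$, and the first always holds if $x \prec xs$.
  Thus~$d'$ satisfies~\eqref{eq:drecursion}.
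\end{proof}

\subsection{Constructing line bundles from redrawings}

The essential step towards \Cref{thm:cartier} is the following converse of~\eqref{eq:degree}.

\begin{proposition}
\label{prop:linebundle}
  For every redrawing~$\lambda$ of $[x,w]$, there is a $T$-equivariant line bundle on $U_{x,w}$ whose fiber at $y \in [x,w]$ has weight $\lambda(y)$.
\end{proposition}

\begin{proof}
  We use induction on $\ell(w)$, the case $w = e$ being clear.
  Let $ws \prec w$ and $u = \min\{x,xs\}$.
  The redrawing $y \mapsto -y(\omega_s)$ is realized by a homogeneous line bundle on $G/B$.
  After subtracting a multiple of it, we may assume by \Cref{lem:constant} that~$\lambda$ is $s$-invariant.
  We extend~$\lambda$ to $[u,w]$ by \Cref{lem:extension} and set
  \[
    U = U_{u,w}, \qquad U' = U_{u,ws} = U \cap X_{ws}.
  \]
  By induction, the restriction of~$\lambda$ to $[u,ws]$ is realized by a line bundle~$L'$ on~$U'$.

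  Let $\pi : G/B \to G/P_s$ be the projection for the minimal parabolic subgroup of~$s$, and let $Y = \pi(U)$.
  Since $[u,w]$ is a union of cosets, $\pi : U \to Y$ is a $\PP^1$-bundle.
  In particular,~$Y$ is normal.
  The restriction $p : U' \to Y$ is proper, and it is birational because~$ws$ is $s$-minimal.
  Hence $p_*\OO_{U'} = \OO_Y$.
  Moreover $R^1p_*\OO_{U'} = 0$, since $\OO_{U'}$ is a quotient of~$\OO_U$, we have $R^1\pi_*\OO_U = 0$, and $R^2\pi_*$ vanishes on coherent sheaves.

  A fiber~$F$ of~$p$ is either a point or a $B$-translate of a curve $C_{y,ys}$ for an $s$-cover in $[u,ws]$.
  As~$B$ is connected and~$\lambda$ is $s$-invariant, \eqref{eq:degree} shows that the first Chern class of~$L'$ vanishes in $H^2(F,\ZZ)$.
  In the analytic topology, the exponential sequence and $R^1p_*\OO_{U'} = 0$ embed the stalk of $R^1p_*\OO^\times_{U'}$ at $p(F)$ into $H^2(F,\ZZ)$.
  So~$L'$ is trivial over an analytic neighborhood of each point of~$Y$.
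  Proper direct images commute with analytification.
  Therefore $M = p_*L'$ is a $T$-equivariant line bundle on~$Y$ with $p^*M \cong L'$.

  The bundle $\pi^*M$ on~$U$ has the same weight at~$y$ and at~$ys$, and it agrees with~$L'$ at the $s$-minimal one of these points.
  Its restriction to $U_{x,w} \subseteq U$ thus realizes~$\lambda$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:cartier}]
  We first show that if~$D_c$ is Cartier on $U_{x,w}$, then
  \begin{equation}
  \label{eq:chevalley}
    \deg\big(\OO(D_c)|_{C_{v,w}}\big) = c_v \quad \text{for all } v \in \Co(x,w). \tag{$\ast$}
  \end{equation}
  Being normal and $B$-stable, $X_w$ is smooth along the cell of~$v$.
  The curve $C_{v,w}$ meets $\partial X_w$ only in the point~$v$, which lies on no component other than~$X_v$.
  The intersection is transversal, since at~$v$ the tangent weights of~$X_v$ are positive roots while that of the curve is negative.
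  This proves~\eqref{eq:chevalley}.

  Let~$D_c$ be Cartier at~$x$.
  It is then Cartier on $U_{x,w}$, where $\OO(D_c)$ is a $T$-equivariant line bundle.
  By~\eqref{eq:degree} and~\eqref{eq:chevalley}, its weights form a redrawing with the required top vector.

  Conversely, let a redrawing with this top vector be given, and let~$L$ be as in \Cref{prop:linebundle}.
  Since~$L$ is trivial on the open cell, we have $L \cong \OO(D_{c'})$ for a Cartier divisor~$D_{c'}$ on $U_{x,w}$.
  Now~\eqref{eq:degree} and~\eqref{eq:chevalley} give $c'_v = c_v$ for all $v \in \Co(x,w)$, so that~$D_c$ and~$D_{c'}$ agree on $U_{x,w}$.
  Uniqueness is \Cref{lem:propagation}\ref{it:zero}.
\end{proof}

\begin{proof}[Proof of \Cref{cor:concurrent}]
  By \Cref{thm:ramanathan,thm:cartier}, the variety~$X_w$ is Gorenstein at~$y$ if and only if $[y,w]$ has a redrawing with top vector $(1,\dots,1)$ and $\lambda(w) = 0$.
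  If such redrawings exist for all atoms~$y$ of $[x,w]$, they agree on overlaps by uniqueness and define~$\lambda$ on $[x,w] \setminus \{x\}$.
  An extension to~$x$ is the same as a point in the stated intersection.
\end{proof}

\begin{proof}[Proof of \Cref{cor:classgroup}]
  By \Cref{thm:cartier} and \Cref{prop:rank}, the rank is $|\Co(x,w)| - d(x,w)$, and we apply~\eqref{eq:qcoefficient}.
  Let~$G$ be simply-laced and let $mD_c$ be Cartier at~$x$ for some $m > 0$.
  In the corresponding redrawing~$\lambda$ with $\lambda(w) = 0$, all lengths are divisible by~$m$ by \Cref{lem:propagation}\ref{it:divisible}.
  So $\lambda/m$ is a redrawing and~$D_c$ is Cartier at~$x$.
\end{proof}

\subsection{Redrawings from brick vectors}

It is not necessary to go through the whole interval to apply \Cref{thm:cartier}.
Fix a reduced word $\Q = s_1 \dots s_m$ for~$w$, and let~$\Q_k$ be its prefix of length~$k$, with product~$w_k$.
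The facets of the subword complex $\SC(\Q_k,y)$ are the sets~$I$ of positions whose complements in~$\Q_k$ are reduced words for~$y$.
For such a facet and $\nu \in \ZZ^m$, we define the \Dfn{weighted brick vector}
\[
  \brick^k_\nu(I) = -\sum_{j=1}^k \nu_j\, \Pi\Q_{\{1,\dots,j\} \setminus I}(\omega_{s_j}),
\]
where $\Pi\Q_X$ is the ordered product of the letters at the positions in~$X$.
It differs from the brick vector in~\cite[Section~4]{JS} by the coefficients~$\nu_j$ and by letting the $j$-th product run up to position~$j$ rather than $j-1$.

Set $x_m = x$ and $x_{k-1} = \min\{x_k, x_ks_k\}$, so that $x_k \leq w_k$ for all~$k$.
Call~$k$ \Dfn{critical} if $x_{k-1}s_k \leq w_{k-1}$.
In this case choose any facets~$I_k$ of $\SC(\Q_{k-1},x_{k-1})$ and~$J_k$ of $\SC(\Q_{k-1},x_{k-1}s_k)$.

\begin{proposition}
\label{prop:brick}
  Let $\nu \in \ZZ^m$ satisfy $\brick^{k-1}_\nu(I_k) = \brick^{k-1}_\nu(J_k)$ for all critical~$k$.
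  For $y \in [x,w]$, the vector $\lambda(y) = \brick^m_\nu(I)$ is then independent of the facet~$I$ of $\SC(\Q,y)$, and~$\lambda$ is a redrawing of $[x,w]$.
  Up to translation, every redrawing is obtained in this way.
\end{proposition}

\begin{proof}
  We use induction on~$m$, the case $m=0$ being clear, and write $s = s_m$.
  The equations for $k < m$ yield a redrawing~$\lambda'$ of $[x_{m-1},w_{m-1}]$.
  By \Cref{lem:constant}, it is $s$-invariant if and only if~$m$ is not critical or the equation for~$m$ holds.
  In this case it extends to $[x_{m-1},w]$ by \Cref{lem:extension}.
  For $y \in [x,w]$ and a facet~$I$ of $\SC(\Q,y)$, the set $I \setminus \{m\}$ is a facet of $\SC(\Q_{m-1},y')$ for some $y' \in \{y,ys\} \cap [x_{m-1},w_{m-1}]$.
  Hence
  \[
    \brick^m_\nu(I) = \lambda'(y) - \nu_m\, y(\omega_s),
  \]
  which proves the first statement.
  By the same two lemmas, every redrawing of $[x,w]$ has this form for an integer~$\nu_m$ and an $s$-invariant redrawing~$\lambda'$ of $[x_{m-1},w_{m-1}]$.
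\end{proof}

Whether~$X_w$ is Gorenstein at~$x$ is thus decided by at most $2\ell(w)$ linear equations with values in~$\Lambda$, in $\ell(w)$ integer unknowns.

\section{Non-Cartier loci for the symmetric group}
\label{sec:typeA}

Until \Cref{sec:typeD}, we let $G = \mathrm{SL}_n$ and $W = S_n$.

\begin{theorem}
\label{thm:purity}
  Let $w \in S_n$ and let~$D$ be a Weil divisor on~$X_w$.
  The set of points at which~$D$ is not Cartier is a union of irreducible components of the singular locus of~$X_w$.
\end{theorem}

The components that can occur are the varieties $X_{y_C}$ attached to the circuits~$C$ of~$w$ in \Cref{def:circuit} below.
These come in two kinds and have two parameters~$k$ and~$l$.

\begin{corollary}
\label{cor:wooyong}
  The non-Gorenstein locus of~$X_w$ is the union of those components of the singular locus along which~$X_w$ is generically not Gorenstein, and likewise for the non-factorial locus.
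  Explicitly,
  \begin{enumerate}
    \item the non-Gorenstein locus is the union of the $X_{y_C}$ for the circuits~$C$ of~$w$ of the first kind with $k \neq l$ and of the second kind with $k+l > 0$,
    \item the non-factorial locus is the union of the $X_{y_C}$ for all circuits~$C$ of~$w$.
  \end{enumerate}
\end{corollary}

For the proof we construct a family of top vectors, given by cuts, and a family of linear equations for top vectors, given by circuits.
We then show by a triangularity argument that both families are complete.

\subsection{Tight cells and cuts}
\label{sec:cuts}

We refer to $a \in \{1,\dots,n\}$ as a \Dfn{position} and to $w(a)$ as its \Dfn{height}.
A \Dfn{cell} is a pair $(i,j)$ with $0 \leq i,j \leq n$, which we draw as the unit square with lower left corner $(i,j)$.
Set
\[
  r_w(i,j) = \big|\{ a \leq i \mid w(a) \leq j \}\big|.
\]
Then $x \leq w$ if and only if $r_x \geq r_w$ on all cells, see~\cite[Theorem~2.1.5]{BB}.
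We fix $x \leq w$ and call a cell \Dfn{tight} if~$r_x$ and~$r_w$ agree on it.
All cells $(i,0)$ and $(i,n)$ are tight.

\begin{lemma}
\label{lem:tight}
  Let $(i,j)$ be a tight cell.
  \begin{enumerate}
    \item\label{it:box} Let $(i',j')$ be tight with $i \leq i'$ and $j \leq j'$, and assume that no position in $(i,i']$ has its height in $(j,j']$.
    Then $(i,j')$ and $(i',j)$ are tight.
    \item\label{it:step} If $w(i+1) \leq j$ then $(i+1,j)$ is tight.
    If $w(i) > j$ then $(i-1,j)$ is tight.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\delta = r_x - r_w \geq 0$.
  In~\ref{it:box}, the number $\delta(i,j) + \delta(i',j') - \delta(i,j') - \delta(i',j)$ counts the $a \in (i,i']$ with $x(a) \in (j,j']$.
  It is thus non-negative, which forces $\delta(i,j') = \delta(i',j) = 0$.
  For~\ref{it:step}, apply~\ref{it:box} to the cells $(i,j)$ and $(i+1,n)$, respectively to $(i-1,0)$ and $(i,j)$.
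\end{proof}

The elements covered by~$w$ are the $v = w \cdot (p\ q)$ with $p < q$ and $w(p) > w(q)$ such that no position between~$p$ and~$q$ has its height between $w(q)$ and $w(p)$.
The difference $r_v - r_w$ is the indicator function of the \Dfn{rectangle}
\[
  \{ (i,j) \mid p \leq i < q,\ w(q) \leq j < w(p) \}.
\]
Hence $v \in \Co(x,w)$ if and only if this rectangle contains no tight cell.
We then call the pair $(p,q)$ an \Dfn{edge} of $[x,w]$ and identify it with~$v$.

\medskip

A \Dfn{cut} of $[x,w]$ is a triple $(i,j,j')$ with $j < j'$ such that $(i,j)$ and $(i,j')$ are tight.
An edge $(p,q)$ \Dfn{crosses} this cut if
\[
  p \leq i < q \quad \text{and} \quad j < w(q) < w(p) \leq j'.
\]

\begin{lemma}
\label{lem:cut}
  The indicator vector of the set of edges crossing a given cut is the top vector of a redrawing of $[x,w]$.
\end{lemma}

\begin{proof}
  Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard generators of~$\Lambda$ and set
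  \[
    \lambda(y) = -\sum_{a \leq i,\ j < y(a) \leq j'} \varepsilon_{y(a)}.
  \]
  The number of summands is $r_y(i,j') - r_y(i,j)$, which by tightness is the same for all $y \in [x,w]$.
  A cover $y \prec z = y \cdot (p\ q)$ with $p < q$ has label $\beta = \varepsilon_{z(q)} - \varepsilon_{z(p)}$.
  Unless $p \leq i < q$, we have $\lambda(z) = \lambda(y)$.
  If $p \leq i < q$, passing from~$y$ to~$z$ replaces $z(q)$ by $z(p)$ among the first~$i$ values.
  As the number of summands is constant, either both or none of these two values lie in $(j,j']$.
  Accordingly, $\lambda(z) - \lambda(y)$ equals~$\beta$ or~$0$.
\end{proof}

\subsection{Circuits and components of the singular locus}
\label{sec:circuits}

We consider two kinds of sets~$C$ of positions.
Each comes with a partition into a \Dfn{floor} and a \Dfn{roof}, with a permutation~$y_C$ that agrees with~$w$ outside of~$C$, and with a signed cycle~$\chi_C$.
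To write the latter, we denote by $[c_1,\dots,c_r]$ the formal sum $(c_1,c_2) + \dots + (c_{r-1},c_r)$.

\medskip

A \Dfn{configuration of the first kind} has parameters $k,l \geq 1$ and consists of positions
\begin{gather*}
  b_0 < a_1 < \dots < a_k < b_1 < \dots < b_l < q \quad \text{with} \\
  w(b_0) > w(b_1) > \dots > w(b_l) > w(a_1) > \dots > w(a_k) > w(q).
\end{gather*}
Its floor is $\{a_1,\dots,a_k,q\}$ and its roof is $\{b_0,\dots,b_l\}$.
From left to right, $y_C$ takes on~$C$ the values $w(a_1),\dots,w(a_k),w(q),w(b_0),\dots,w(b_l)$, and
\[
  \chi_C = [b_0,a_1,\dots,a_k,q] - [b_0,b_1,\dots,b_l,q].
\]

A \Dfn{configuration of the second kind} has parameters $k,l \geq 0$ and consists of positions
\begin{gather*}
  p < a_1 < \dots < a_k < b_0 < a_{k+1} < b_1 < \dots < b_l < q \quad \text{with} \\
  w(b_0) > \dots > w(b_l) > w(p) > w(q) > w(a_1) > \dots > w(a_{k+1}).
\end{gather*}
Its floor is $\{a_1,\dots,a_{k+1},q\}$ and its roof is $\{p,b_0,\dots,b_l\}$.
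From left to right, $y_C$ takes on~$C$ the values $w(a_1),\dots,w(a_{k+1}),w(p),w(q),w(b_0),\dots,w(b_l)$, and
\[
  \chi_C = [p,a_1,\dots,a_{k+1}] + [b_0,\dots,b_l,q] - (b_0,a_{k+1}) - (p,q).
\]

For both kinds and for $\min C \leq i < \max C$, let $f(i)$ be the height of the first floor position greater than~$i$, and let $h(i)$ be the height of the last roof position not greater than~$i$.
The set of the first~$i$ values of~$y_C$ arises from that of~$w$ by replacing $h(i)$ with $f(i)$.
Therefore $r_{y_C} - r_w$ is the indicator function of the \Dfn{region}
\[
  \{ (i,j) \mid \min C \leq i < \max C,\ f(i) \leq j < h(i) \}.
\]
The following picture shows regions and cycles for the first kind with $(k,l) = (2,1)$ and for the second kind with $(k,l) = (1,1)$.
\begin{center}
\begin{tikzpicture}[scale=0.65]
  \begin{scope}[yshift=0.5cm]
    \fill[black!12] (1,5)--(4,5)--(4,4)--(5,4)--(5,1)--(3,1)--(3,2)--(2,2)--(2,3)--(1,3)--cycle;
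    \draw (1,5)--(2,3)--(3,2)--(5,1)--(4,4)--cycle;
    \foreach \a/\b in {1/5,2/3,3/2,4/4,5/1} \fill (\a,\b) circle (3pt);
    \node[above left] at (1,5) {$b_0$};
    \node[below left] at (2,3) {$a_1$};
    \node[below left] at (3,2) {$a_2$};
    \node[above right] at (4,4) {$b_1$};
    \node[below right] at (5,1) {$q$};
  \end{scope}
  \begin{scope}[xshift=8cm]
    \fill[black!12] (1,4)--(3,4)--(3,6)--(5,6)--(5,5)--(6,5)--(6,3)--(4,3)--(4,1)--(2,1)--(2,2)--(1,2)--cycle;
    \draw (1,4)--(2,2)--(4,1)--(3,6)--(5,5)--(6,3)--cycle;
    \foreach \a/\b in {1/4,2/2,3/6,4/1,5/5,6/3} \fill (\a,\b) circle (3pt);
    \node[above left] at (1,4) {$p$};
    \node[below left] at (2,2) {$a_1$};
    \node[above left] at (3,6) {$b_0$};
    \node[below right] at (4,1) {$a_2$};
    \node[above right] at (5,5) {$b_1$};
    \node[below right] at (6,3) {$q$};
  \end{scope}
\end{tikzpicture}
\end{center}

\begin{definition}
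\label{def:circuit}
  A configuration~$C$ is a \Dfn{circuit of}~$w$ if no position $a \notin C$ between $\min C$ and $\max C$ satisfies $f(a) < w(a) < h(a)$.
  It is a \Dfn{circuit of} $[x,w]$ if moreover $x \leq y_C$ or, equivalently, if its region contains no tight cell.
\end{definition}

\begin{lemma}
\label{lem:circuit}
  Let~$C$ be a circuit of~$w$.
  Then
  \begin{enumerate}
    \item\label{it:length} $\ell(w) - \ell(y_C) = |C| - 1$, and $X_{y_C}$ is an irreducible component of the singular locus of~$X_w$,
    \item\label{it:orthogonal} all pairs in~$\chi_C$ are edges of $[y_C,w]$, and $\langle c, \chi_C \rangle = 0$ for the top vector~$c$ of every redrawing of $[y_C,w]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A position~$a$ takes part in $a + w(a) - 2r_w(a,w(a))$ inversions of~$w$.
  For $a \notin C$, the cell $(a,w(a))$ is outside of the region, so this number is the same for~$y_C$.
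  Hence $\ell(w) - \ell(y_C)$ is the difference of the numbers of inversions inside~$C$.
  This difference is $k+l+1$ for the first kind and $k+l+3$ for the second kind, and so equals $|C|-1$.
  The pair $y_C \leq w$ is thus an interval pattern embedding of a member of one of the first two families in~\cite[Theorem~6.1]{WY08}.
  That theorem restates the results of~\cite{BW,Cortez,KLR,Manivel}, according to which every such embedding gives an irreducible component of the singular locus.
  This proves~\ref{it:length}.

  The rectangle of each pair in~$\chi_C$ is contained in the region.
  No point $(a,w(a))$ lies in its interior, by the prescribed order of heights for $a \in C$ and by \Cref{def:circuit} for $a \notin C$.
  So these pairs are edges of $[y_C,w]$.
  They form a cycle on the vertex set~$C$, and the signs in~$\chi_C$ record the directions in which they are traversed.
  Now project the top vectors of $[y_C,w]$ to the coordinates of these $|C|$ edges.
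  By \Cref{lem:cut} for the cuts $(i,0,n)$, the image contains all vectors $(p,q) \mapsto g(p) - g(q)$ with $g : \{1,\dots,n\} \to \ZZ$.
  These span the hyperplane orthogonal to~$\chi_C$.
  On the other hand, by \Cref{prop:rank} the image has rank at most $d(y_C,w) \leq \ell(w) - \ell(y_C) = |C|-1$.
  It is therefore contained in this hyperplane.
\end{proof}

\subsection{Constructing a cut or a circuit from an edge}

We order the edges totally by
\[
  (p',q') < (p,q) \quad \Longleftrightarrow \quad q' < q, \ \text{ or } \ q' = q \text{ and } p' > p.
\]
The following proposition is the combinatorial core of \Cref{thm:purity}.

\begin{proposition}
\label{prop:dichotomy}
  Every edge of $[x,w]$ is the smallest edge crossing some cut of $[x,w]$, or the largest edge in~$\chi_C$ for some circuit~$C$ of $[x,w]$.
\end{proposition}

\begin{proof}
  Let $(p,q)$ be an edge.
  A position~$a$ with $p < a < q$ is either \emph{high}, meaning $w(a) > w(p)$, or \emph{low}, meaning $w(a) < w(q)$.
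  We call a tight cell $(i,j)$ with $p \leq i < q$
  \begin{itemize}
    \item an \emph{upper gate} if $j \geq w(p)$ and all high positions $a \leq i$ satisfy $w(a) > j$,
    \item a \emph{lower gate} if $j < w(q)$ and all low positions $a > i$ satisfy $w(a) \leq j$.
  \end{itemize}
  The cell $(p,n)$ is an upper gate and $(q-1,0)$ is a lower gate.
  Choose an upper gate $(i_1,j_1)$ with~$i_1$ maximal and then~$j_1$ minimal, and a lower gate $(i_0,j_0)$ with~$i_0$ minimal.
  Below, left-to-right minima and right-to-left maxima of a set of positions refer to their heights.

  \medskip

  \textbf{Case 1:} $i_0 \leq i_1$.
  No position in $(i_0,i_1]$ has its height in $(j_0,j_1]$, so $(i_1,j_0)$ is tight by \Cref{lem:tight}\ref{it:box}.
  Thus $(i_1,j_0,j_1)$ is a cut, and $(p,q)$ crosses it.
  We may assume that a smaller edge $(p',q')$ crosses it as well, so that
  \[
    p' \leq i_1 < q' \leq q \quad \text{and} \quad j_0 < w(q') < w(p') \leq j_1.
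  \]
  The lower gate shows that~$q'$ is not low.
  Hence $w(p') > w(q') \geq w(q)$ and~$p'$ is not low either.
  The upper gate shows that~$p'$ is not high, and therefore $p' \leq p$.
  Since $(p',q') < (p,q)$, it follows that $q' \neq q$.
  So~$q'$ is high, and then $w(p') > w(p)$ gives $p' < p$.

  Let~$m$ be the least height of a high position.
  We have just seen that some position smaller than~$p$ has its height in $(m,j_1]$, and we let~$b_0$ be the largest such position.
  Let furthermore
  \begin{itemize}
    \item $a_1 < \dots < a_k = p$ be the right-to-left maxima of the positions in $(b_0,p]$ of height less than $w(b_0)$,
    \item $b_1 < \dots < b_l$ be the left-to-right minima of the high positions of height less than $w(b_0)$.
  \end{itemize}
  We have $w(b_l) = m$, and $w(a_1) < m$ by the choice of~$b_0$.
  Together with~$q$, these positions form a configuration~$C$ of the first kind in which $(p,q)$ is the largest pair.
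  It is a circuit of~$w$ by the definition of the~$a_r$ and the~$b_r$.

  Suppose that its region contains a tight cell $(i,j)$.
  If $i < p$ then $j \geq f(i) \geq w(p)$.
  If $i \geq p$ then $j \geq w(p)$ as well, because the rectangle of $(p,q)$ has no tight cell.
  In the latter case $j < h(i)$ makes $(i,j)$ an upper gate.
  In both cases we thus have
  \[
    b_0 \leq i \leq i_1 \quad \text{and} \quad w(p) \leq j < w(b_0) \leq j_1.
  \]
  We claim that no position $a \in (i,i_1]$ has its height in $(j,j_1]$.
  If $a > p$, then~$a$ is low or $w(a) > j_1$.
  If $a \leq p$ and $w(a) \leq j_1$, then $w(a) < m$ by the choice of~$b_0$, and hence $w(a) \leq f(i) \leq j$.
  This proves the claim.
  By \Cref{lem:tight}\ref{it:box}, the cell $(i_1,j)$ is tight.
  It is then an upper gate, contrary to the minimality of~$j_1$.
  So~$C$ is a circuit of $[x,w]$.

  \medskip

  \textbf{Case 2:} $i_1 < i_0$.
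  The positions $i_1+1$ and~$i_0$ lie strictly between~$p$ and~$q$.
  If $i_1+1$ were low, then $(i_1+1,j_1)$ would be an upper gate by \Cref{lem:tight}\ref{it:step}.
  If~$i_0$ were high, then $(i_0-1,j_0)$ would be a lower gate.
  So $i_1+1$ is high, $i_0$ is low, and $i_1+1 < i_0$.

  Let~$\mathcal{A}$ be the set of right-to-left maxima of the low positions $a \leq i_0$, and let~$\mathcal{B}$ be the set of left-to-right minima of the high positions $b > i_1$.
  Since $i_1+1 \in \mathcal{B}$ and $i_0 \in \mathcal{A}$, we may choose $b \in \mathcal{B}$ and $a \in \mathcal{A}$ with $b < a$ and $a-b$ minimal.
  Let $a_1 < \dots < a_{k+1} = a$ be the elements of~$\mathcal{A}$ up to~$a$, and let $b = b_0 < \dots < b_l$ be the elements of~$\mathcal{B}$ from~$b$ on.
  By minimality, none of them lies strictly between~$b$ and~$a$.
  Together with~$p$ and~$q$, they form a configuration~$C$ of the second kind in which $(p,q)$ is the largest pair.

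  For $i < b_0$ we have $h(i) = w(p)$, and otherwise $h(i)$ is the least height of a high position in $(i_1,i]$.
  For $i \geq a_{k+1}$ we have $f(i) = w(q)$, and otherwise $f(i)$ is the greatest height of a low position in $(i,i_0]$.
  Hence~$C$ is a circuit of~$w$.
  Suppose that its region contains a tight cell $(i,j)$.
  This cell is not in the rectangle of $(p,q)$, which leaves two possibilities.

  If $w(p) \leq j < h(i)$, then $i \geq b_0 > i_1$ and all high positions in $(i_1,i]$ have height greater than~$j$.
  For $j \leq j_1$, the cell $(i,j)$ is an upper gate.
  For $j > j_1$, \Cref{lem:tight}\ref{it:box} applied to $(i_1,j_1)$ and $(i,j)$ shows that $(i,j_1)$ is tight, and hence an upper gate.
  Both contradict the maximality of~$i_1$.

  If $f(i) \leq j < w(q)$, then $i < a_{k+1} \leq i_0$ and all low positions in $(i,i_0]$ have height at most~$j$.
  For $j \geq j_0$, the cell $(i,j)$ is a lower gate.
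  For $j < j_0$, \Cref{lem:tight}\ref{it:box} applied to $(i,j)$ and $(i_0,j_0)$ shows that $(i,j_0)$ is tight, and hence a lower gate.
  Both contradict the minimality of~$i_0$.
  So~$C$ is a circuit of $[x,w]$.
\end{proof}

\begin{example}[Type $A_3$]
  Let $w = 4231$ in one-line notation.
  For both $x = 1324$ and $x = 2143$, the edges are
  \[
    (1,2) < (1,3) < (3,4) < (2,4).
  \]
  The first three are the smallest edges crossing the cuts $(i,0,4)$ for $i = 1,2,3$.
  For $x = 1324$, the cell $(2,2)$ is tight and $(2,4)$ is the only edge crossing the cut $(2,0,2)$.
  For $x = 2143$, the edge $(2,4)$ is the largest edge of the circuit $C = \{1,2,3,4\}$, which has $y_C = 2143$.
  The two intervals thus have the same lower Bruhat cone, while the local class groups are~$0$ and~$\ZZ$.
\end{example}

\begin{corollary}
\label{cor:criterion}
  The divisor~$D_c$ is Cartier at~$x$ if and only if $\langle c, \chi_C \rangle = 0$ for all circuits~$C$ of $[x,w]$.
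\end{corollary}

\begin{proof}
  By \Cref{thm:cartier}, we have to show that these equations characterize the top vectors in $\ZZ^{\Co(x,w)}$.
  A redrawing of $[x,w]$ restricts to one of $[y_C,w]$, so top vectors satisfy the equations by \Cref{lem:circuit}\ref{it:orthogonal}.

  Conversely, let~$c$ satisfy them.
  Call an edge \emph{free} if it is the smallest edge crossing some cut.
  We go through the free edges in increasing order and subtract from~$c$ integer multiples of the corresponding top vectors from \Cref{lem:cut}, to obtain a vector~$c'$ that vanishes on all free edges.
  It still satisfies the equations.
  Suppose $c' \neq 0$ and let~$v$ be the smallest edge with $c'_v \neq 0$.
  By \Cref{prop:dichotomy}, it is the largest edge of a circuit~$C$ of $[x,w]$, and then $\langle c', \chi_C \rangle = \pm c'_v \neq 0$.
  Hence $c' = 0$ and~$c$ is a top vector.
\end{proof}

\begin{proof}[Proof of \Cref{thm:purity}]
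  By \Cref{sec:divisors}, we may assume $D = D_c$, and the non-Cartier locus is closed and $B$-stable.
  By \Cref{cor:criterion}, it is the union of the $X_{y_C}$ over the circuits~$C$ of~$w$ with $\langle c, \chi_C \rangle \neq 0$.
  These are components of the singular locus by \Cref{lem:circuit}\ref{it:length}.
\end{proof}

\begin{proof}[Proof of \Cref{cor:wooyong}]
  By \Cref{thm:ramanathan}, the non-Gorenstein locus is the non-Cartier locus of~$D_c$ for $c = (1,\dots,1)$.
  For this vector, $\langle c, \chi_C \rangle$ equals $k-l$ for the first kind and $k+l$ for the second kind.
  The non-factorial locus is the union of the non-Cartier loci of all~$D_c$, and $\chi_C \neq 0$ for every circuit.
  All statements now follow from the preceding proof.
\end{proof}

\subsection{A counterexample in type $D_5$}
\label{sec:typeD}

In contrast to the results of \Cref{sec:interplay}, \Cref{thm:purity} does not hold in all simply-laced types.

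\begin{proposition}
\label{prop:typeD}
  In type~$D_5$, there is a Schubert variety that is not Gorenstein, although its singular locus is irreducible and it is generically Gorenstein along that locus.
\end{proposition}

\begin{proof}
  Let $E_2 \subset E_3$ be the $B$-stable isotropic subspaces of dimensions two and three in the quadratic space $\CC^{10}$.
  In the Grassmannian of isotropic planes, consider
  \[
    Y = \{ L \mid L \subseteq E_3^\perp,\ L \cap E_2 \neq 0 \}.
  \]
  The planes in~$Y$ through a given line in~$E_2$ form a quadric of rank four in~$\PP^5$.
  So~$Y$ is irreducible, and as it is closed and $B$-stable, it is a Schubert variety.
  Its preimage in $G/B$ is a Schubert variety that is smooth over~$Y$ with connected fibers, and it suffices to prove the statement for~$Y$.

  Write $E_3^\perp = E_2 \oplus N$.
  The planes in~$Y$ transversal to~$N$ form an open neighborhood of the $B$-fixed point~$E_2$, which thus meets every $B$-orbit in~$Y$.
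  They are the graphs of the linear maps $E_2 \to N$ of rank at most one with isotropic image.
  The quadratic form has rank four on the five-dimensional space~$N$.
  The neighborhood is therefore the affine cone over the Segre embedding of $\PP^1 \times Z$, where $Z \subset \PP^4$ is a quadric with one singular point~$z$.

  The singular locus of this cone is the plane spanned by $\PP^1 \times \{z\}$.
  Away from the apex, the cone has only hypersurface singularities and is Gorenstein.
  It is not Gorenstein at the apex, because the dualizing sheaf $\OO(-2,-3)$ of $\PP^1 \times Z$ is not a power of $\OO(1,1)$.
\end{proof}

The same variety occurs in types~$D_n$ for $n \geq 5$ and in types $E_6$, $E_7$ and~$E_8$, since these contain~$D_5$ as a parabolic subsystem.
The Gorenstein locus in these types is given by \Cref{cor:concurrent}.

\end{document}
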